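# A Cartan–Helgason theorem for twisted Yangians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y^\imath\subset Y$ be the twisted Yangian of a symmetric pair $(\mathfrak g,\mathfrak k)$. We ask which finite-dimensional $Y$-modules carry a $Y^\imath$-invariant linear form. By reduction to real rank one, we find all the relations that such a form imposes on the Drinfeld–Cartan series. This gives necessary and sufficient conditions in terms of Drinfeld polynomials. For every symmetric pair, they cover all simple modules whose Drinfeld polynomials have no root in an explicit finite set. For quasi-split pairs, they also cover all Weyl modules and all simple tensor products of Kirillov–Reshetikhin modules.

## 1. Introduction

### 1.1. Spherical modules

Let $\mathfrak g$ be a complex simple Lie algebra, and let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the eigenspace decomposition of an involution $\theta\neq\mathrm{id}$. Let $(I=I_\circ\sqcup I_\bullet,\tau)$ be its Satake diagram. We call a node $i$ *real* if $\theta\alpha_i=-\alpha_i$.

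The Cartan–Helgason theorem [He, Ch. V] says that the finite-dimensional simple module of highest weight $\sum\lambda_i\omega_i$ has a nonzero $\mathfrak k$-invariant linear form if and only if
$$\lambda_j=0\ \ (j\in I_\bullet),\qquad \lambda_i=\lambda_{\tau i},\qquad \lambda_i\in2\mathbb Z\ \ (i\text{ real}).$$
Letzter [Le] proved that the answer is the same for quantum symmetric pairs of finite type.

### 1.2. Twisted Yangians and boundary states

The Yangian $Y$ of $\mathfrak g$ contains a coideal subalgebra $Y^\imath$, the twisted Yangian, which deforms the enveloping algebra of $\mathfrak k[t^2]\oplus t\mathfrak p[t^2]$ [Ol, Mac, BR, Lu2]. We call a $Y$-module $V$ *spherical* if $\operatorname{Hom}_{Y^\imath}(V,\mathbb C)\neq0$. The Cartan–Helgason problem for $(Y,Y^\imath)$ is to recognize spherical modules from their Drinfeld polynomials.

Such invariant forms occur in physics as integrable boundary states of spin chains [PPV]. For $\mathfrak{gl}_N$, Gombor [Go] constructs these states on products of mirror pairs of rectangular representations, and derives a reflection symmetry of the vacuum eigenvalues. More generally, a $K$-matrix [Mac, UK] gives an invariant form on the product of a module with its mirror image. To our knowledge, no analogue of the Cartan–Helgason criterion has been established for Yangians.

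### 1.3. Main results

Let $P=(P_i)_{i\in I}$ be a tuple of monic polynomials, with Weyl module $W(P)$ and simple module $L(P)$. Our normalizations are fixed in §2. Set
$$P_i^\flat(u)=(-1)^{\deg P_{\tau i}}P_{\tau i}(-u).$$
We call $P$ *symmetric* if $P^\flat=P$. We call it *admissible* if moreover $P_j=1$ for $j\in I_\bullet$ and $\deg P_i$ is even for real $i$.

**Theorem A** (Theorem 6.1). *The module $W(P)$ has an invariant linear form which is nonzero on the highest weight vector if and only if $P$ is admissible. If $\theta$ is quasi-split, then $W(P)$ is spherical if and only if $P$ is admissible.*

The main step is Theorem 5.2. It says that the only constraints on the Drinfeld–Cartan series at the white nodes are
$$\phi_i(-u)\,\phi_{\tau i}(u)=1.$$
Products of this shape appear in the factorization formulae for Cartan currents of affine $\imath$quantum groups, proved by reduction to rank one in [Pr, LP]. See [Lu1, HL] for split and quasi-split twisted Yangians. Those works use a Drinfeld presentation of the coideal subalgebra. We also reduce to rank one, but need no such presentation, so black nodes are allowed. A homology computation then shows that there are no further constraints.

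Next we consider simple modules. Let $4\kappa$ be the eigenvalue of the Casimir element on $\mathfrak g$, and put
$$\mathcal E=\tfrac14\mathbb Z\cap[-\kappa/2,\kappa/2].$$

**Theorem B** (Theorem 7.5). *Let $\theta$ be arbitrary, and suppose that no $P_i$ has a root in the finite set $\mathcal E$. Then $L(P)$ is spherical if and only if $P$ is symmetric.*

In contrast with the classical theorem, $P$ need not be trivial at the black nodes. When roots in $\mathcal E$ are allowed, new parity conditions appear.

**Theorem C** (Theorem 8.3). *Let $\theta$ be quasi-split, and suppose that $L(P)$ is a tensor product of Kirillov–Reshetikhin modules $W_{i,k}(a)$. Then $L(P)$ is spherical if and only if $P$ is symmetric and each factor $W_{i,k}(0)$ with $\tau i=i$ and $k$ odd occurs an even number of times.*

For $\mathfrak{sl}_2$, this covers every finite-dimensional simple module. For example, $P=u^2(u^2-1)$ is admissible, but $L(P)=W_{1,3}(0)\otimes W_{1,1}(0)$ is not spherical. Thus Theorem A fails for simple modules, and the hypothesis of Theorem B cannot be omitted. The parity condition resembles Matringe's criterion for generic representations of $p$-adic $GL_{2n}$ to have Shalika models [Mat].

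### 1.4. Future directions

We do not classify all spherical simple modules. The remaining cases are the symmetric $P$ which have a root in $\mathcal E$ and are not covered by Theorem C. For quasi-split pairs, the question is when the form of Theorem A descends to $L(P)$.

We also do not treat Weyl modules with roots at black nodes, the identity involution, or the additional central parameter of Hermitian pairs [Lu2]. We expect analogues of Theorems A–C for quantum affine symmetric pairs.

### 1.5. Organization

Section 2 collects conventions and known results. In §3 we prove general lemmas on invariant forms. The relations on the Drinfeld–Cartan series are found in §4 for rank one and in §5 in general. Theorems A, B and C are proved in §6, §7 and §8. Three verifications are deferred to the appendix.

## 2. Twisted Yangians

Throughout, "generic $z$" means all but finitely many $z\in\mathbb C$, and simple modules are finite-dimensional.

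### 2.1. Yangians

Normalize the invariant form on $\mathfrak g$ so that short roots have squared length $2$. Put $d_i=(\alpha_i,\alpha_i)/2$, and let $h_i\in\mathfrak h$ correspond to $\alpha_i$. Let $\Omega$ be the Casimir tensor.

The Yangian $Y=Y(\mathfrak g)$ is generated by elements $x$ and $J(x)$, linear in $x\in\mathfrak g$ [Dr]. They satisfy $[x,J(y)]=J([x,y])$, the elements $x$ are primitive, and
$$\Delta J(x)=J(x)\otimes1+1\otimes J(x)+\tfrac12[x\otimes1,\Omega].\tag{2.1}$$
Setting $\deg x=0$ and $\deg J(x)=1$ defines a filtration $(Y_n)$ with $\operatorname{gr}Y=U:=U(\mathfrak g[t])$. For a subspace $M\subset Y$, we write $\operatorname{gr}M\subset U$ for the span of its symbols.

We use the following symmetries of $Y$.

- The shift $J(x)\mapsto J(x)+zx$ is a Hopf automorphism. We denote the pullback of $V$ by $V(z)$.
- Every automorphism of $\mathfrak g$ extends to a Hopf automorphism.
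- There is an automorphism $\iota\colon x\mapsto x,\ J(x)\mapsto-J(x)$, and an anti-automorphism $s\colon x\mapsto-x,\ J(x)\mapsto-J(x)$. Both reverse $\Delta$.

For an anti-automorphism $\beta$, let $V^\beta$ be the dual space with action $yf=f\circ\beta(y)$. If $\omega$ is any Chevalley involution of $\mathfrak g$, then
$$V^{s\omega}\cong V\ \ (V\text{ simple}),\qquad (V\otimes V')^{s\omega}\cong V'^{\,s\omega}\otimes V^{s\omega}.\tag{2.2}$$

Let $x^\pm_{i,r}$ and $\phi_i(u)=\exp\sum_{r\ge0}t_{i,r}u^{-r-1}$ be the Drinfeld generators. After a shift of the usual ones [GNW], we have
$$J(h_i)=t_{i,1}+\tfrac12\sum_{\alpha>0}(\alpha,\alpha_i)\,x_\alpha^-x_\alpha^+,\qquad (x_\alpha^+,x_\alpha^-)=1.\tag{2.3}$$
The $t_{i,r}$ freely generate a commutative subalgebra $Y^0$, and $t_{i,r}$ has symbol $h_it^r$.

### 2.2. Finite-dimensional modules

A highest weight module is generated by a vector $v$ which is killed by all $x^+_{i,r}$ and on which $Y^0$ acts by a character $\gamma$. If the module is finite-dimensional, then $\gamma=\gamma_P$ for a unique $P$, where
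$$\gamma_P(\phi_i(u))=\frac{P_i(u+d_i/2)}{P_i(u-d_i/2)}.$$
The largest such module is $W(P)$, the quotient of the Verma module by the relations $(x^-_{i,0})^{\deg P_i+1}v=0$. In a tensor product of highest weight modules, $v$ denotes the product of the highest weight vectors. Its Drinfeld polynomials are the products of those of the factors.

A *string* at the node $i$ is a finite arithmetic progression with difference $d_i$. The Kirillov–Reshetikhin module $W_{i,k}(a)$ is the simple module whose roots form the string of length $k$ and centre $a$ at $i$. Put $V_i(a)=W_{i,1}(a)$.

The module $V_i(0)$ is simple over $\mathfrak g$ for minuscule $\omega_i$, for the vector representation of $\mathfrak{so}_n$, for all $i$ in type $\mathsf C$, and for the $26$-dimensional representation of $\mathsf F_4$ [CP2, §12.1]. In these cases $J(\mathfrak g)$ acts by zero, because $\operatorname{Hom}_{\mathfrak g}(\mathfrak g,\operatorname{End}V_i(0))$ is one-dimensional and $J(h_i)v=0$. The same holds for $W_{1,k}(0)$ when $\mathfrak g=\mathfrak{sl}_2$.

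We need the following known results.

**(Y1)** $L(P)\otimes L(Q)$ is a highest weight module if $b-a\notin\frac12\mathbb Z\cap(0,\kappa]$ for all roots $a$ of $P$ and $b$ of $Q$. It is simple if this also holds with $P$ and $Q$ exchanged [GW, §§1.2, 1.4].

**(Y2)** $W(P)$ is the tensor product, in a suitable order, of the modules $V_i(a)$ over the roots $a$ of the $P_i$ [TG, Ta].

**(Y3)** For simple $A,B$ and generic $z$, there is an isomorphism $A(z)\otimes B\to B\otimes A(z)$ which is rational in $z$ and tends to the flip as $z\to\infty$ [Dr, GTLW].

**(Y4)** The kernel of $V_i(d_i/2)\otimes V_i(-d_i/2)\to W_{i,2}(0)$ is simple. It is a tensor product of Kirillov–Reshetikhin modules, one of highest weight $-\langle\alpha_i,\alpha_j^\vee\rangle\omega_j$ for each neighbour $j$ of $i$.

**(Y5)** A quotient of the Weyl module of $W_{i,k}(a)$ is simple if its weight space of weight $k\omega_i-\alpha_i$ is one-dimensional.

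**(Y6)** Let $\mathfrak g=\mathfrak{sl}_2$. Two strings are in *general position* unless their union is a string properly containing both. The roots of $P$ split uniquely into strings in pairwise general position. A product of Kirillov–Reshetikhin modules is simple exactly when its strings are in pairwise general position [CP1].

Statement (Y4) is the first $T$-system relation [Nak, Her], transferred to $Y$ by [GTL]. In (Y5), the associated graded module is a quotient of the local Weyl module of $\mathfrak g[t]$ in which $(x^-_{\alpha_i}t^r)v=0$ for $r>0$. By the one-factor case of [Nao, Theorem B], these relations define the graded limit of the quantum Kirillov–Reshetikhin module. This limit has dimension $\dim W_{i,k}(a)$ by [GTL].

### 2.3. Subdiagrams

For $D\subset I$, let $\mathfrak g_D$ be the corresponding semisimple subalgebra. We define $Y(\mathfrak g_D)$ using the restricted form, which only rescales $J$ by positive constants. If $V$ is a tensor product of highest weight modules with top weight $\lambda$, let $V^D$ be the sum of its weight spaces with weights in $\lambda-\sum_{i\in D}\mathbb Z\alpha_i$.

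**Lemma 2.1.** *The operators $x,J(x)$ with $x\in\mathfrak g_D$ make $V^D$ a $Y(\mathfrak g_D)$-module, whose Drinfeld generators are those of $Y$ indexed by $D$. We have $(V\otimes V')^D=V^D\otimes V'^D$. If $V$ is highest weight or simple, so is $V^D$.*

*Proof.* The Drinfeld generators indexed by $D$ define an action of $Y(\mathfrak g_D)$. If $\alpha>0$ is not a root of $\mathfrak g_D$, then $x_\alpha^+$ kills $V^D$. By (2.3), the two meanings of $J(h_i)$ therefore agree on $V^D$. By equivariance, so do those of $J(x)$. For the same reason, (2.1) restricts to the coproduct of $Y(\mathfrak g_D)$. The last assertion follows from the triangular decomposition. ∎

### 2.4. Symmetric pairs and coideal subalgebras

Choose $\mathfrak h$ maximally split and the positive roots as in [Ar]. Then $\theta$ is trivial on $\mathfrak g_\bullet=\mathfrak g_{I_\bullet}$. It acts on $\mathfrak h$ as $-w_\bullet\tau$, where $w_\bullet$ is the longest element for $I_\bullet$. The pair is quasi-split when $I_\bullet=\varnothing$. Put
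$$\mathfrak r=\mathfrak g_\bullet+\mathfrak n^+,\qquad \mathfrak q=\mathfrak h+\mathfrak r,\qquad \hat{\mathfrak k}=\mathfrak k[t^2]\oplus t\mathfrak p[t^2].$$
The parabolic subalgebras $\mathfrak q$ and $\theta\mathfrak q$ are opposite. Write their intersection as $\mathfrak g_\bullet\oplus\mathfrak z$, with centre $\mathfrak z$. Then
$$\mathfrak g[t]=\hat{\mathfrak k}+\mathfrak q[t],\qquad \hat{\mathfrak k}\cap\mathfrak q[t]=\mathfrak g_\bullet[t^2]\oplus(\hat{\mathfrak k}\cap\mathfrak z[t]).\tag{2.4}$$
Since $[\mathfrak p,\mathfrak p]=\mathfrak k$ and $[\mathfrak k,\mathfrak p]=\mathfrak p$, the Lie algebra $\hat{\mathfrak k}$ is generated by $\mathfrak k$ and $t\mathfrak p$.

Let $k_a,k^a$ be dual bases of $\mathfrak k$, and put $C=\sum k_ak^a$. For $p\in\mathfrak p$, the traces of $(\operatorname{ad}p)^2$ on $\mathfrak k$ and on $\mathfrak p$ are equal. Hence
$$\textstyle\sum_a[k_a,[k^a,p]]=2\kappa p.\tag{2.5}$$
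The twisted Yangian $Y^\imath$ is generated by $\mathfrak k$ and the elements
$$J(p)-\tfrac14[p,C]+\tfrac\kappa2p=J(p)-\tfrac12\textstyle\sum_ak_a[p,k^a]\qquad(p\in\mathfrak p).$$
Changing the coefficient $\kappa/2$ amounts to a shift. By the PBW theorem of [Lu2, §1.3],
$$\operatorname{gr}Y^\imath=U(\hat{\mathfrak k}).\tag{2.6}$$

Put $\mathfrak s=\mathfrak k\oplus J(\mathfrak p)$. The augmentation ideal of $Y^\imath$ generates the right ideal $\mathfrak sY$. So a linear form $\psi$ on $V$ is invariant exactly when $\psi(\mathfrak sV)=0$. By (2.1), $\Delta(\mathfrak s)\subset\mathfrak s\otimes Y+Y\otimes\mathfrak s$. Hence a tensor product of invariant forms is invariant.

### 2.5. The mirror module

Let $\sigma=s\theta\iota$. This is the involutive anti-automorphism with $\sigma(x)=-\theta x$ and $\sigma J(x)=J(\theta x)$. It acts on $\mathfrak s$ as $-1$.

**Lemma 2.2.** $L(P)^\sigma\cong L(P^\flat)$.

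*Proof.* By (2.2), $L(P)^\sigma$ is the pullback of $L(P)$ along $\omega\theta\iota$. The automorphism $\omega\theta$ is the product of $\tau$ and an inner automorphism, so it exchanges $P_i$ and $P_{\tau i}$.

It remains to see that $\iota$ negates all roots. By Lemma 2.1 and (Y6), it suffices to check this for the $Y(\mathfrak{sl}_2)$-modules $W_{1,k}(a)$. There it holds because $J(x)$ acts as $ax$. ∎

For a simple module $A$, we write $A^\flat=A^\sigma$.

## 3. Invariant forms

In §§3–4 we also allow $\mathfrak g=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, with $\theta$ exchanging the summands. We do not use (2.6) in these two sections.

### 3.1. An Iwasawa decomposition

Let $\mathcal L$ be the left ideal generated by all $x^+_{i,r}$ and by the $x^-_{j,r}$ with $j\in I_\bullet$. Let $Y_{\mathfrak q}$ be the subalgebra generated by these elements and $Y^0$. The Drinfeld relations give $\mathcal LY^0\subset\mathcal L$, and $t_{j,r}\in\mathcal L$ for $j\in I_\bullet$.

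**Lemma 3.1.** *Let $\psi$ be an invariant form on a $Y$-module $V$.*

1. *We have $Y=\mathfrak sY+Y_{\mathfrak q}$ and $Y_n\subset\mathfrak sY+\mathcal L+(Y^0\cap Y_n)$.*
2. *If $V$ is a highest weight module with $\mathcal Lv=0$, then $\psi$ is determined by $\psi(v)$.*
3. *If $M\subset V$ is $Y_{\mathfrak q}$-stable and $\psi(M)=0$, then $\psi(YM)=0$.*

*Proof.* Taking commutators of generators gives $\hat{\mathfrak k}\subset\operatorname{gr}(\mathfrak sY)$, $\mathfrak q[t]\subset\operatorname{gr}Y_{\mathfrak q}$ and $\mathfrak r[t]\subset\operatorname{gr}\mathcal L$. By (2.4),
$$U=\hat{\mathfrak k}U+U(\mathfrak q[t])=\hat{\mathfrak k}U+U\mathfrak r[t]+U(\mathfrak h[t]).$$
Induction on the degree proves (1). Parts (2) and (3) follow from it. ∎

### 3.2. The Cartan ideal

The space $\mathcal I=Y^0\cap(\mathfrak sY+\mathcal L)$ is an ideal of $Y^0$. Let $\mathcal I_0\subset Y^0$ be the ideal generated by the coefficients of
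$$\phi_j(u)-1\quad(j\in I_\bullet),\qquad \phi_i(-u)\phi_{\tau i}(u)-1\quad(i\in I_\circ).$$
Equivalently, $\mathcal I_0$ is generated by the $t_{j,r}$ and the $t_{i,r}-(-1)^rt_{\tau i,r}$. Since a periodic rational function is constant,
$$\gamma_P(\mathcal I_0)=0\iff P\text{ is symmetric and }P_j=1\text{ for }j\in I_\bullet.\tag{3.1}$$
For a character $\gamma$ of $Y^0$, put $N(\gamma)=Y/(\mathcal L+Y\ker\gamma)$.

**Lemma 3.2.** *The module $N(\gamma)$ is spherical if and only if $\gamma(\mathcal I)=0$. Moreover, $\operatorname{gr}\mathcal I_0\subset\operatorname{gr}\mathcal I$.*

*Proof.* By Lemma 3.1(1), $Y/(\mathfrak sY+\mathcal L)=Y^0/\mathcal I$ as right $Y^0$-modules. Hence $N(\gamma)/\mathfrak sN(\gamma)=Y^0/(\mathcal I+\ker\gamma)$, which gives the first claim.

Put $\mathfrak h_\bullet=\mathfrak h\cap\mathfrak g_\bullet$. Since $\theta h_i\equiv-h_{\tau i}$ modulo $\mathfrak h_\bullet$, the ideal $\operatorname{gr}\mathcal I_0$ is generated by $\mathfrak h_\bullet[t]$ and $\hat{\mathfrak k}\cap\mathfrak h[t]$. Lift a generator of degree $r$ to $y\in Y^0\cap Y_r$. Some element of $\mathfrak sY+\mathcal L$ has the same symbol. By Lemma 3.1(1), there is then $y'\in Y^0\cap Y_{r-1}$ with $y-y'\in\mathcal I$. ∎

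### 3.3. Forms on mirror pairs

Let $A$ be simple. Every linear form on $A(z)\otimes A^\flat(-z)$ is $x\otimes f\mapsto f(Kx)$ for a unique $K\in\operatorname{End}A$. By §A.1, it is invariant if and only if $K$ commutes with $\mathfrak k$ and
$$KX_+(p)=X_-(p)K,\qquad X_\pm(p)=J(p)+(z+\tfrac\kappa2)p\pm\tfrac14[C,p]\qquad(p\in\mathfrak p).\tag{3.2}$$

We call $A$ *reflective* if $A(z)\otimes A^\flat(-z)$ is spherical for all $z$. The existence of a nonzero solution $K$ is a Zariski closed condition, so it suffices to check generic $z$. Shifts of reflective modules are reflective.

The next lemma is an instance of MacKay's graph method [Mac].

**Lemma 3.3.** *Suppose that $J(\mathfrak g)$ acts on $A$ by zero. Suppose also that $A=A^+\oplus A^-$ as a $\mathfrak k$-module, where $\mathfrak pA^+\subset A^-$ and $C$ acts on $A^-$ by a scalar $c$. Then $A$ is reflective.*

*Proof.* Put $w=4z+2\kappa$ and $g(x)=(w+c-x)/(w-c+x)$. The operator $C$ is semisimple, so $K=g(C)$ is defined and invertible for generic $z$. Consider a nonzero component of $p$ from the $c'$-eigenspace of $C$ to the $c''$-eigenspace. For this component, (3.2) reads
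$$g(c'')(w+c''-c')=(w-c''+c')g(c').$$
By hypothesis, $c'=c$ or $c''=c$, and in both cases the identity holds. ∎

## 4. Factorization in rank one

In this section $I_\circ=\{i,\tau i\}$. By [Ar], the pair is one of the following. In each case $A=V_i(0)$ satisfies the hypotheses of Lemma 3.3.

| $(\mathfrak g,\mathfrak k)$ | $A$ | $A^-$ |
|---|---|---|
| $(\mathfrak{sl}_2,\mathfrak{so}_2)$ | $\mathbb C^2$ | $\mathbb C$ |
| $(\mathfrak{sl}_2\oplus\mathfrak{sl}_2,\mathfrak{sl}_2)$ | $\mathbb C^2$ | $\mathbb C^2$ |
| $(\mathfrak{sl}_n,\mathfrak{gl}_{n-1})$, $n\ge3$ | $\mathbb C^n$ or its dual | $\mathbb C^{n-1}$ or its dual |
| $(\mathfrak{so}_n,\mathfrak{so}_{n-1})$, $n\ge5$ | $\mathbb C^n$ | $\mathbb C^{n-1}$ |
| $(\mathfrak{sp}_{2n},\mathfrak{sp}_2\oplus\mathfrak{sp}_{2n-2})$, $n\ge3$ | $\Lambda^2_0\mathbb C^{2n}$ | $\mathbb C^2\otimes\mathbb C^{2n-2}$ |
| $(\mathsf F_4,\mathfrak{so}_9)$ | $\mathbb C^{26}$ | $\mathbb C^{16}$ |

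The node $i$ is real in the first row, and $\tau i\ne i$ in the next two. In the last three rows, $\tau i=i$ and $A^+$ has a trivial summand, so $V_i(0)$ is itself spherical.

**Proposition 4.1.** *Let $P$ be admissible. Some tensor product of fundamental modules with Drinfeld polynomials $P$ has an invariant form with $\psi(v)\ne0$.*

*Proof.* Group the fundamental factors into blocks $V_j(a)\otimes V_{\tau j}(-a)$ with $j\in I_\circ$ and $\operatorname{Re}a\ge0$. In the last three rows, one block $V_i(0)$ may be left over.

Each block is spherical, and it is a highest weight module by (Y1). By Lemma 3.1(2), its invariant form is nonzero on $v$. Take the tensor product of these forms. ∎

**Theorem 4.2.** *In rank one, $\mathcal I=\mathcal I_0$.*

*Proof.* By Proposition 4.1, $N(\gamma_P)$ is spherical for all admissible $P$. Hence $\gamma_P(\mathcal I)=0$ for these $P$.

The ring $Y^0/\mathcal I_0$ is the polynomial ring in the $t_{i,r}$, where $r$ is restricted to even values if $\tau i=i$. We have
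$$\gamma_P(t_{i,r})=\sum_{P_i(a)=0}\frac{(a+d_i/2)^{r+1}-(a-d_i/2)^{r+1}}{r+1}.$$
This is $d_i$ times the $r$-th power sum of the roots, plus lower power sums. Take finitely many of the variables with $r>0$. For each sufficiently large even value of $\deg P_i$, they are algebraically independent functions of admissible $P$. Also $\gamma_P(t_{i,0})=d_i\deg P_i$.

It follows that no nonzero element of $Y^0/\mathcal I_0$ is killed by all these $\gamma_P$. Thus $\mathcal I\subset\mathcal I_0$. Equality follows from $\operatorname{gr}\mathcal I_0\subset\operatorname{gr}\mathcal I$. ∎

## 5. Factorization in arbitrary rank

From now on, $\mathfrak g$ is simple.

### 5.1. The associated graded ideal

**Proposition 5.1.** $\operatorname{gr}\mathcal I=\operatorname{gr}\mathcal I_0$.

*Proof.* Put $\mathbf a=\hat{\mathfrak k}U$ and $\mathbf b=U\mathfrak r[t]$. By (2.6), lifts of PBW monomials form a filtered basis of $Y$ over $Y^\imath$. Hence $\operatorname{gr}(\mathfrak sY)=\mathbf a$. By the triangular decomposition and the PBW theorem for $Y$, the generators of $\mathcal L$ generate a subalgebra with associated graded $U(\mathfrak r[t])$. In the same way, this gives $\operatorname{gr}\mathcal L=\mathbf b$.

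We claim that $\mathbf a\cap\mathbf b=\mathbf{ab}$. We have
$$(\mathbf a\cap\mathbf b)/\mathbf{ab}=\operatorname{Tor}_1^U(U/\mathbf a,U/\mathbf b)=H_1(\hat{\mathfrak k},U/\mathbf b).$$
The module $U/\mathbf b$ is induced from the $\mathfrak q[t]$-module $S(\mathfrak z[t])$. By (2.4), its restriction to $\hat{\mathfrak k}$ is induced from $\hat{\mathfrak k}\cap\mathfrak q[t]$. Shapiro's lemma gives
$$H_n(\hat{\mathfrak k},U/\mathbf b)=H_n\big(\mathfrak g_\bullet[t^2]\oplus(\hat{\mathfrak k}\cap\mathfrak z[t]),\,S(\mathfrak z[t])\big).\tag{5.1}$$
The first summand is a perfect Lie algebra acting trivially. The coefficient module is free over the enveloping algebra of the second summand. So $H_1=0$ by the Künneth formula, proving the claim.

Now suppose that the symbols of $a\in\mathfrak sY$ and $b\in\mathcal L$ cancel. The symbol of $a$ lies in $\mathbf a\cap\mathbf b=\mathbf{ab}$, so it is the symbol of some $c\in\mathfrak sY\cdot\mathcal L\subset\mathfrak sY\cap\mathcal L$. Replacing $(a,b)$ by $(a-c,b+c)$ lowers both degrees. By induction,
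$$\operatorname{gr}(\mathfrak sY+\mathcal L)=\mathbf a+\mathbf b.$$
Thus $\operatorname{gr}\mathcal I$ lies in the kernel of $S(\mathfrak h[t])\to U/(\mathbf a+\mathbf b)$. By (5.1) with $n=0$, this kernel is $\operatorname{gr}\mathcal I_0$. The other inclusion is in Lemma 3.2. ∎

### 5.2. Reduction to rank one

For $i\in I_\circ$, let $D(i)$ be the union of the connected components of $I_\bullet\cup\{i,\tau i\}$ which contain $i$ or $\tau i$. The subalgebra $\mathfrak g_{D(i)}$ is $\theta$-stable, and it is the rank one pair with Satake diagram $D(i)$. By Lemma 2.1, an invariant form on $V$ restricts to an invariant form on $V^{D(i)}$.

**Theorem 5.2.** *For every symmetric pair, $\mathcal I=\mathcal I_0$. In particular,*
$$\phi_i(-u)\phi_{\tau i}(u)\equiv1\mod(\mathfrak sY+\mathcal L)[[u^{-1}]]\qquad(i\in I_\circ).$$

*Proof.* Let $\gamma$ be a character with $\gamma(\mathcal I)=0$. Then $N(\gamma)$ has an invariant form with $\psi(v)\ne0$. Restrict it to $N(\gamma)^{D(i)}$, and apply Lemma 3.2 and Theorem 4.2 to $\mathfrak g_{D(i)}$. This gives $\gamma(\phi_i(-u)\phi_{\tau i}(u))=1$. Also $t_{j,r}\in\mathcal I$ for $j\in I_\bullet$. Hence $\gamma(\mathcal I_0)=0$.

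By Proposition 5.1, the commutative algebra $Y^0/\mathcal I$ has a polynomial ring as its associated graded. It is therefore a polynomial ring itself, and its characters separate its elements. So $\mathcal I_0\subset\mathcal I$. Equality follows from Proposition 5.1. ∎

## 6. Weyl modules

**Theorem 6.1.** *The module $W(P)$ has an invariant form with $\psi(v)\ne0$ if and only if $P$ is admissible. If $\theta$ is quasi-split, every nonzero invariant form on $W(P)$ satisfies $\psi(v)\ne0$.*

*Proof.* The last assertion is Lemma 3.1(2).

Suppose that $\psi(v)\ne0$. For $j\in I_\bullet$ we have $h_j\in\mathfrak k$, so $h_jv=0$. Hence $P_j=1$ and $\mathcal Lv=0$. Thus $N(\gamma_P)$ is spherical, and $P$ is symmetric by Theorem 5.2 and (3.1).

If $i$ is real, then $\mathfrak k\cap\mathfrak g_{\{i\}}$ is a Cartan subalgebra of $\mathfrak g_{\{i\}}\cong\mathfrak{sl}_2$. The form $\psi$ shows that the simple module $U(\mathfrak g_{\{i\}})v$ has a zero weight. So $\deg P_i$ is even.

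Conversely, let $P$ be admissible. By Theorem 5.2, $N=N(\gamma_P)$ has an invariant form with $\psi(v)=1$. The kernel of the surjection $\pi\colon N\to W(P)$ is generated by the vectors
$$w_i=(x^-_{i,0})^{\deg P_i+1}v\qquad(i\in I_\circ).$$
Fix $i\in I_\circ$, and put $D=D(i)$ and $M=N^D\cap\ker\pi$. Then $w_i\in M$.

The space $M$ is $Y_{\mathfrak q}$-stable. This is clear for all generators except the $x^-_{j,r}$ with $j\in I_\bullet\setminus D$. Such a node $j$ is not adjacent to $D$. So $x^-_{j,r}$ commutes with the lowering generators indexed by $D$, and hence kills $N^D$.

Let $T$ be a tensor product of fundamental modules with Drinfeld polynomials $P$, with the factors at $i$ and $\tau i$ ordered as in Proposition 4.1. By Lemma 2.1, the $Y(\mathfrak g_D)$-module $T^D$ has an invariant form $\psi'$ with $\psi'(v)=1$. By Lemma 3.1(2) for $\mathfrak g_D$, the restriction of $\psi$ to $N^D$ is the pullback of $\psi'$.

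The map $N\to T$ factors through $\pi$, so $\psi(M)=0$. Lemma 3.1(3) now gives $\psi(Yw_i)=0$. Since $i$ was arbitrary, $\psi$ descends to $W(P)$. ∎

## 7. Simple modules

### 7.1. A necessary condition

When $P$ has roots at black nodes, invariant forms vanish on $v$, and Theorem 5.2 does not apply. We use instead the anti-involution method of Gelfand and Kazhdan [GK]; compare [JR].

**Proposition 7.1.** *If $V=L(P)$ is spherical, then $P$ is symmetric.*

*Proof.* The involution $\sigma$ acts on the filtered space $Y/(\mathfrak sY+Y\mathfrak s)$. The associated graded is a quotient of $U/(\hat{\mathfrak k}U+U\hat{\mathfrak k})$. The latter is spanned by symmetrized monomials in $\mathfrak p[t^2]\oplus t\mathfrak k[t^2]$, and these are fixed by $\sigma$. An involution which is trivial on the associated graded is trivial. So every linear form on $Y$ which kills $\mathfrak sY+Y\mathfrak s$ is $\sigma$-invariant.

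For some pinning, $\theta$ is the product of a diagram automorphism and a sign change of the Chevalley generators. The Chevalley involution $\omega$ of that pinning commutes with $\theta$, so $s\omega$ preserves $\mathfrak s$. By (2.2), a nonzero invariant form $\psi$ therefore gives a nonzero vector $\xi\in V$ with $\mathfrak s\xi=0$.

The function $y\mapsto\psi(y\xi)$ is nonzero and $\sigma$-invariant. It is thus a matrix coefficient of both $V$ and $V^\sigma$. These simple modules are therefore isomorphic, and Lemma 2.2 applies. ∎

### 7.2. Reflective modules

By (3.2), reflectivity amounts to the existence of a rational $K$-matrix. For twisted Yangians, $K$-matrices are constructed in [UK]; see [AV] for the quantum affine case. We give a direct proof of the statement we need, in our normalization.

**Lemma 7.2.** *Let $A$ be simple. For generic $z$, every nonzero invariant form on $A(z)\otimes A^\flat(-z)$ is a nondegenerate pairing.*

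*Proof.* Let $\mathcal A\subset\operatorname{End}A\otimes\mathbb C(z)$ be the $\mathbb C(z)$-algebra generated by $\mathfrak k$ and $X_+(\mathfrak p)$. The values at $z=\infty$ of its elements regular there form a subalgebra $\mathcal A_\infty\subset\operatorname{End}A$.

This subalgebra contains $\mathfrak k$ and each $p=\lim X_+(p)/z$, hence the image of $U(\mathfrak g)$. For $p,p'\in\mathfrak p$, it also contains
$$\lim_{z\to\infty}z^{-1}\big([X_+(p),X_+(p')]-z^2[p,p']\big)\in2J([p,p'])+U(\mathfrak g).$$
So it contains $J(\mathfrak k)$, and then $J(\mathfrak g)$. Thus $\mathcal A_\infty=\operatorname{End}A$.

It follows that $\mathfrak k$ and $X_+(\mathfrak p)$ generate $\operatorname{End}A$ for generic $z$. By (3.2), they preserve $\ker K$, so $\ker K=0$. ∎

**Lemma 7.3.** *If $A_1$ and $A_2$ are reflective, so is every simple submodule $A\subset A_1\otimes A_2$.*

*Proof.* Let $z$ be generic, and let $K_1,K_2$ be invertible solutions of (3.2) for $A_1,A_2$. By (Y3), there is an isomorphism
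$$A_2(z)\otimes A_1^\flat(-z)\to A_1^\flat(-z)\otimes A_2(z),\qquad x\otimes f\mapsto\textstyle\sum_m(f\circ a_m)\otimes b_mx,$$
in which $\sum a_m\otimes b_m\to1$ as $z\to\infty$. Compose it with the product of the two invariant forms. This gives an invariant form on $(A_1\otimes A_2)(z)\otimes(A_1^\flat\otimes A_2^\flat)(-z)$. Its matrix is
$$(1\otimes K_2)\big(\textstyle\sum_m a_m\otimes b_m\big)(K_1\otimes1),$$
which is invertible. So the form remains nonzero when the first factor is restricted to $A(z)$.

Take a composition series of $A_1^\flat\otimes A_2^\flat$, and consider the first term which pairs nontrivially with $A(z)$. Its top factor $B$ is such that $A(z)\otimes B(-z)$ is spherical.

There are finitely many possibilities for $B$. For generic $z$, all these products are simple by (Y1). By Proposition 7.1, the roots $a+z$ and $b-z$ of the two factors together form a symmetric tuple. For generic $z$, this forces $B\cong A^\flat$. ∎

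**Proposition 7.4.** *Every simple module is reflective.*

*Proof.* Let $I'$ be the set of nodes $i$ for which $V_i(0)$ is reflective. We establish four properties.

(a) *$I'$ contains $I_\circ$.* Let $i$ be white and $z$ generic. By (Y1) and (Y2), $V_i(z)\otimes V_{\tau i}(-z)$ is a Weyl module. It is spherical by Theorem 6.1.

(b) *$I'$ is stable under the opposition involution $i\mapsto i^*$.* A Chevalley involution commuting with $\theta$ is a Hopf automorphism preserving $\mathfrak s$. It carries $V_i(a)$ to $V_{i^*}(a)$.

(c) *If $P$ is supported on $I'$, then $L(P)$ is reflective.* Remove from $P$ a root $a$ of smallest real part, say at the node $i$, and call the result $Q$. By (Y1), $L(Q)\otimes V_i(a)$ maps onto $L(P)$. By (2.2), $L(P)\subset V_i(a)\otimes L(Q)$. Now apply Lemma 7.3 and induction.

(d) *Let $i\in I'$ and $\langle\alpha_i,\alpha_j^\vee\rangle=-1$. If all neighbours of $i$ other than $j$ lie in $I'$, then $j\in I'$.* By (Y4) and Lemma 7.3, some simple module $V_j(a)\otimes Z$ is reflective, where $Z$ is simple and supported on the other neighbours of $i$. Let $Z^*$ be the dual for which $\mathbb C\subset Z\otimes Z^*$. It is reflective by (b) and (c). Since $V_j(a)\subset(V_j(a)\otimes Z)\otimes Z^*$, Lemma 7.3 applies.

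In §A.2 we check that (a), (d) and Lemma 3.3 give $I'=I$. The proposition then follows from (c). ∎

### 7.3. The criterion

**Theorem 7.5.** *Suppose that $P$ has no root in $\mathcal E$. Then $L(P)$ is spherical if and only if $P$ is symmetric.*

*Proof.* One direction is Proposition 7.1. For the other, note that the cosets of $\frac12\mathbb Z$ outside $\frac14\mathbb Z$ form pairs of distinct opposite cosets. Let $H$ be the union of one coset from each pair with the set $\{a\in\frac14\mathbb Z:a>\kappa/2\}$. Then $\mathbb C\setminus\mathcal E=H\sqcup(-H)$, and
$$a+b\notin\tfrac12\mathbb Z\cap[-\kappa,\kappa]\qquad(a,b\in H).$$

Let $P$ be symmetric, and let $A$ be the simple module whose roots are the roots of $P$ lying in $H$. By (Y1), $A\otimes A^\flat$ is simple, so it is $L(P)$. It is spherical by Proposition 7.4. ∎

## 8. Kirillov–Reshetikhin modules

In this section $\theta$ is quasi-split, so $i$ is real exactly when $\tau i=i$.

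### 8.1. Strings of even length

**Lemma 8.1.** *If $\tau i=i$ and $k$ is even, then $L(P)=W_{i,k}(0)$ is spherical.*

*Proof.* By Theorem 6.1, $W(P)$ has a nonzero invariant form $\psi$. Let $M$ be the kernel of $W(P)^{\{i\}}\to L(P)^{\{i\}}$. It is $Y_{\mathfrak q}$-stable.

The target is an odd-dimensional simple $\mathfrak{sl}_2$-module on which $J$ acts by zero, so it is spherical. Lemma 3.1(2) for $\mathfrak{sl}_2$ gives $\psi(M)=0$. By Lemma 3.1(3), $\psi$ descends to $W(P)/YM$. This quotient is simple by (Y5). ∎

### 8.2. Strings of odd length

**Proposition 8.2.** *Let $\mathfrak g=\mathfrak{sl}_2$, and suppose that $L(P)$ is spherical. In the decomposition (Y6), each string of odd length centred at $0$ occurs an even number of times.*

*Proof.* We may assume $d_1=1$. Write $L(S)$ for the module of a string $S$, and $[a,b]=\{a,a+1,\dots,b\}$.

*Step 1: $W_{1,k}(0)\otimes W_{1,l}(0)$ is not spherical if $k>l$ are odd.* Choose an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $\mathfrak k=\mathbb Ch$, so that $e\in\mathfrak p$. By (2.1), $J(e)$ acts as $\frac12(h\otimes e-e\otimes h)$. Let $v_m$ and $w_m$ be bases of $h$-weight vectors of the two factors, indexed by weight.

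A nonzero invariant form $\psi$ is supported in weight zero. Let $m$ be minimal with $\psi(v_m\otimes w_{-m})\ne0$. Then $m-2\ge-l-2\ge-k$, and minimality gives
$$\psi\big(J(e)(v_{m-2}\otimes w_{-m})\big)=\tfrac m2\,\psi(ev_{m-2}\otimes w_{-m}).$$
The right side is nonzero because $m$ is odd. This contradicts invariance.

*Step 2: a highest weight cover of $L(P)$.* By Theorem 6.1, $P$ is admissible, so its multiset of strings is stable under $S\mapsto-S$. If $0\in S$, then $S$ and $-S$ intersect and are in general position, so $S=-S$. Thus the strings containing $0$ are exactly those of odd length centred at $0$. Their number is even because $\deg P$ is even. List them as $[-b_r,b_r]$ with $b_1\ge\dots\ge b_{2n}$. We must show that $b_{2j-1}=b_{2j}$ for all $j$.

Let $X_0$ be the simple product of the remaining strings. It is spherical by Proposition 7.4 and Lemma 8.1. Put $S_j=[-b_{2j},b_{2j-1}]$. The strings $\pm S_j$ together with those of $X_0$ have the same roots as $P$.

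We claim that all pairs among these strings are in general position, except possibly the pairs $(S_j,-S_j)$. For $l>j$, the strings $\pm S_l$ are contained in both $S_j$ and $-S_j$. A string of $X_0$ which consists of integers lies on one side of $0$. Its position relative to $\pm S_j$ depends only on the endpoint on that side, and this is an endpoint of one of the original strings. This proves the claim.

By §A.3, the product of all these strings is a highest weight module for some order of the factors. Factors in general position commute. So we can write this module as
$$X=X_0\otimes X_1\otimes\dots\otimes X_n,$$
where $X_j$ is the product of $L(S_j)$ and $L(-S_j)$ in one of the two orders. Each $X_j$ is then a highest weight module.

*Step 3: conclusion.* For $j\ge1$, Proposition 7.4 gives a nonzero invariant form $\psi_j$ on $X_j$. Let $\psi_0$ be one on $X_0$. By Lemma 3.1(2), $\psi_0\otimes\dots\otimes\psi_n$ is pulled back from $L(P)$. It therefore kills every proper submodule of $X$.

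Hence $\psi_j$ kills every proper submodule of $X_j$. So the simple quotient
$$L([-b_{2j-1},b_{2j-1}])\otimes L([-b_{2j},b_{2j}])$$
of $X_j$ is spherical. By Step 1, $b_{2j-1}=b_{2j}$. ∎

### 8.3. The criterion

**Theorem 8.3.** *Suppose that $L(P)$ is a tensor product of Kirillov–Reshetikhin modules. It is spherical if and only if $P$ is symmetric and each factor $W_{i,k}(0)$ with $\tau i=i$ and $k$ odd occurs an even number of times.*

*Proof.* By Lemma 2.1, $L(P)^{\{i\}}$ is simple, and it is the product of the strings of the factors at $i$. These strings are therefore the decomposition (Y6) of $P_i$.

Suppose that $L(P)$ is spherical. By Theorem 6.1, $P$ is symmetric and $\psi(v)\ne0$. So $L(P)^{\{i\}}$ is spherical whenever $\tau i=i$, and Proposition 8.2 gives the parity condition.

Conversely, assume both conditions. By the uniqueness in (Y6), the multiset of factors is stable under $\flat$. Since the product is simple, its factors may be permuted. We can thus group them into pairs $A\otimes A^\flat$ and single modules $W_{i,k}(0)$ with $\tau i=i$ and $k$ even. These are spherical by Proposition 7.4 and Lemma 8.1, and so is their product. ∎

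## Appendix A. Auxiliary calculations

### A.1. Proof of (3.2)

On $A^\flat(-z)$, the elements $k\in\mathfrak k$, $p\in\mathfrak p$ and $J(p)$ send $f$ to $-f\circ k$, $f\circ p$ and $-f\circ(J(p)+zp)$, respectively. So $\mathfrak k$-invariance means that $K$ commutes with $\mathfrak k$. Assume this.

Put $\Omega_{\mathfrak k}=\sum k_a\otimes k^a$. The invariance of $\Omega$ gives $[p\otimes1,\Omega]=[p\otimes1-1\otimes p,\Omega_{\mathfrak k}]$. By (2.5),
$$\textstyle\sum_a k_apk^a=\tfrac12(Cp+pC)-\kappa p.$$
Composing the form with $[p\otimes1,\Omega_{\mathfrak k}]$ and with $[1\otimes p,\Omega_{\mathfrak k}]$ gives the forms with matrices
$$K\big(Cp-\textstyle\sum k_apk^a\big)=K\big(\tfrac12[C,p]+\kappa p\big),\qquad \big(pC-\textstyle\sum k_apk^a\big)K=\big(-\tfrac12[C,p]+\kappa p\big)K.$$
The first two terms of (2.1) contribute $[K,J(p)+zp]$. In total, composing the form with $\Delta J(p)$ gives the matrix $KX_+(p)-X_-(p)K$.

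### A.2. The equality $I'=I$

We use the Satake diagrams of [Ar], with Bourbaki's numbering. By (a), only diagrams with black nodes need attention.

*Classical types.* The node $1$ is white except in types $\mathsf{AII}$, $\mathsf{CII}$ and $\mathsf{DIII}$. In type $\mathsf{AII}$, the vector representation is simple over $\mathfrak k$. In the other two, it is a sum of two simple $\mathfrak k$-modules exchanged by $\mathfrak p$. So $1\in I'$ by Lemma 3.3.

Starting from the node $1$, rule (d) gives every node except the spin nodes in types $\mathsf B$ and $\mathsf D$. If $\mathfrak k=\mathfrak{so}_m\oplus\mathfrak{so}_{m'}$, then $C$ is scalar on the spin modules, and Lemma 3.3 applies with $A^+=0$. In type $\mathsf{DIII}$, one spin node is white, and (d) gives the other.

*Types $\mathsf{EIII}$, $\mathsf{EIV}$, $\mathsf{EVII}$, $\mathsf{EIX}$.* The black nodes lie in $\{2,3,4,5\}$. Apply (d) successively to $(i,j)=(1,3),(3,4),(6,5),(4,2)$.

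*Type $\mathsf{EVI}$.* The black nodes are $2,5,7$. Over $\mathfrak k=\mathfrak{so}_{12}\oplus\mathfrak{sl}_2$, we have $V_7(0)=(\mathbb C^{12}\otimes\mathbb C^2)\oplus\mathbb C^{32}$, and $\mathfrak p$ exchanges the summands. So $7\in I'$ by Lemma 3.3. Then apply (d) to $(6,5)$ and $(4,2)$.

*Type $\mathsf{FII}$.* The white node is $4$. Apply (d) to $(4,3),(3,2),(2,1)$.

### A.3. Ordering strings

We show that any tensor product of Kirillov–Reshetikhin modules of $Y(\mathfrak{sl}_2)$ is a highest weight module for some order of its factors. The argument is standard; compare [Mo, §3.3].

Realize the factors as evaluation modules of $Y(\mathfrak{gl}_2)$ with highest weights $(\mu_r,\nu_r)$. We take $T_{ab}(u)=u\delta_{ab}+E_{ab}$ and $\Delta T_{ab}=\sum_cT_{ac}\otimes T_{cb}$. The choice between $\Delta$ and its opposite only reverses the order. Arrange the factors so that $\operatorname{Re}\mu_1\le\operatorname{Re}\mu_2\le\cdots$.

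By induction, the product of all factors but the first is generated by its highest weight vector $v'$. Let $w_j=E_{21}^jw_0$, where $w_0$ is the highest weight vector of the first factor. Then
$$T_{21}(-\nu_1-j)(w_j\otimes v')=\prod_{r>1}(\mu_r-\nu_1-j)\cdot w_{j+1}\otimes v'.$$
The scalar is nonzero for $0\le j<\mu_1-\nu_1$. So the submodule generated by $w_0\otimes v'$ contains the product of the lowest weight vector with $v'$. That vector generates the whole module [TG, §2].

## References

[Ar] S. Araki, *On root systems and an infinitesimal classification of irreducible symmetric spaces*, J. Math. Osaka City Univ. 13 (1962).

[AV] A. Appel, B. Vlaar, *Trigonometric K-matrices for finite-dimensional representations of quantum affine algebras*, arXiv:2203.16503.

[BR] S. Belliard, V. Regelskis, *Drinfeld J presentation of twisted Yangians*, SIGMA 13 (2017).

[CP1] V. Chari, A. Pressley, *Yangians and R-matrices*, Enseign. Math. 36 (1990).

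[CP2] V. Chari, A. Pressley, *A guide to quantum groups*, Cambridge University Press, 1994.

[Dr] V. Drinfeld, *Hopf algebras and the quantum Yang–Baxter equation*, Soviet Math. Dokl. 32 (1985).

[GK] I. Gelfand, D. Kazhdan, *Representations of the group GL(n,K) where K is a local field*, in: Lie groups and their representations, 1975.

[GNW] N. Guay, H. Nakajima, C. Wendlandt, *Coproduct for Yangians of affine Kac–Moody algebras*, Adv. Math. 338 (2018).

[Go] T. Gombor, *Exact overlaps for all integrable two-site boundary states of gl(N) symmetric spin chains*, arXiv:2311.04870.

[GTL] S. Gautam, V. Toledano Laredo, *Yangians, quantum loop algebras, and abelian difference equations*, J. Amer. Math. Soc. 29 (2016).

[GTLW] S. Gautam, V. Toledano Laredo, C. Wendlandt, *The meromorphic R-matrix of the Yangian*, Progr. Math. 340 (2021).

[GW] S. Gautam, C. Wendlandt, *Poles of finite-dimensional representations of Yangians*, arXiv:2009.06427.

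[He] S. Helgason, *Groups and geometric analysis*, Academic Press, 1984.

[Her] D. Hernandez, *The Kirillov–Reshetikhin conjecture and solutions of T-systems*, J. Reine Angew. Math. 596 (2006).

[HL] B. Huang, K. Lu, *Quasi-split iYangians: minimalistic presentations and coideal structures*, arXiv:2609.08269.

[JR] H. Jacquet, S. Rallis, *Uniqueness of linear periods*, Compositio Math. 102 (1996).

[Le] G. Letzter, *Quantum symmetric pairs and their zonal spherical functions*, arXiv:math/0204103.

[LP] J.-R. Li, T. Przeździecki, *Compatibility of Drinfeld presentations and q-characters for affine Kac–Moody quantum symmetric pairs: quasi-split case*, arXiv preprint, January 2026.

[Lu1] K. Lu, *Minimalistic presentation and coideal structure of twisted Yangians*, arXiv preprint, 2025.

[Lu2] K. Lu, *Classification of twisted Yangians as coideal subalgebras of Yangians*, arXiv:2610.25003.

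[Mac] N. MacKay, *Rational K-matrices and representations of twisted Yangians*, arXiv:math/0205155.

[Mat] N. Matringe, *Shalika periods and parabolic induction for GL(n) over a non-archimedean local field*, Bull. Lond. Math. Soc. 49 (2017).

[Mo] A. Molev, *Yangians and classical Lie algebras*, American Mathematical Society, 2007.

[Nak] H. Nakajima, *t-analogs of q-characters of Kirillov–Reshetikhin modules of quantum affine algebras*, Represent. Theory 7 (2003).

[Nao] K. Naoi, *Tensor products of Kirillov–Reshetikhin modules and fusion products*, arXiv:1604.02577.

[Ol] G. Olshanski, *Twisted Yangians and infinite-dimensional classical Lie algebras*, Lecture Notes in Math. 1510 (1992).

[PPV] B. Pozsgay, L. Piroli, E. Vernier, *Integrable matrix product states from boundary integrability*, arXiv:1812.11094.

[Pr] T. Przeździecki, *Drinfeld rational fractions for affine Kac–Moody quantum symmetric pairs*, arXiv preprint, 2023.

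[Ta] Y. Tan, *Braid group actions and tensor products for Yangians*, arXiv:1510.01533.

[TG] Y. Tan, N. Guay, *Local Weyl modules and cyclicity of tensor products for Yangians*, arXiv:1503.06510.

[UK] *Universal K-matrices for twisted Yangians*, arXiv:2612.39944.
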